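\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\newcommand{\hn}[1]{\|#1\|_{1/2}}

\title{The H\"older threshold for the Loewner equation with complex driving functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tran proved that a complex-valued driving function with $1/2$-H\"older norm less than $1/3$ generates a quasi-arc. The best constant in this statement was known to lie between $1/3$ and $2\sqrt\pi\approx 3.545$. We identify it as the value of an explicit variational problem and show that it lies strictly between $2$ and $2.15$. In the whole range below the threshold, the hull moves holomorphically and has an explicit quasiconformal constant. We also show that the corresponding threshold for the Dirichlet energy is exactly $4$.
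\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda:[0,\infty)\to\C$ be a continuous function, called the driver. A driver given on a compact interval $[0,T]$ is continued as a constant. The Loewner equation driven by $\lambda$ is
\begin{equation}\label{e:LE}
\partial_t g_t(z)=\frac{2}{g_t(z)-\lambda(t)},\qquad g_0(z)=z\in\C.
\end{equation}
The solution exists on a maximal interval $[0,T_z)$, and we call $T_z$ the lifetime of $z$, with $T_{\lambda(0)}=0$. The (left) hull at time $t$ is
$$L_t=L_{t,\lambda}=\{z\in\C: T_z\le t\}.$$
We are interested in how the shape of $L_t$ is controlled by
$$\hn{\lambda}=\sup_{s<t}\frac{|\lambda(t)-\lambda(s)|}{\sqrt{t-s}}.$$
By an arc we mean a homeomorphic image of $[0,1]$, and by a quasi-arc the image of a segment under a quasiconformal map of $\C$.

For real drivers, Marshall and Rohde \cite{MR} showed that small norm forces the hull to be a quasi-arc, and Lind \cite{Lind} found the sharp condition $\hn\lambda<4$. Complex drivers were first considered in unpublished work of Rohde and Schramm. Tran \cite{Tran} proved that there is $\sigma>0$ with the following property: if $\lambda$ is complex-valued and $\hn\lambda<\sigma$, then $L_t=\gamma[-t,t]$ for all $t\le1$, where $\gamma:[-1,1]\to\C$ is a quasi-arc. He gives the value $\sigma=1/3$.

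Tran's proof places the curve in a holomorphic motion. Write $\D_R=\{|\alpha|<R\}$. A holomorphic motion of $A\subset \C$ over $\D_R$ is a family of injections $F_\alpha:A\to\C$, $\alpha\in\D_R$, such that $F_0$ is the identity and $F_\alpha(a)$ is holomorphic in $\alpha$ for each $a$. We use the following form of the theorems of Ma\~n\'e--Sad--Sullivan, Bers--Royden and S{\l}odkowski.

\begin{thm}[\cite{MSS,BR,Slod}]\label{t:slod}
Let $F$ be a holomorphic motion of $A$ over $\D_R$. Then each $F_\alpha$ extends to a $K$-quasiconformal homeomorphism of $\C$ with $K=(R+|\alpha|)/(R-|\alpha|)$.
\end{thm}

Tran left open whether $\sigma=4$ is admissible. Lind and Utley \cite{LU} showed that it is not: the drivers $c\sqrt{1-t}$ give $\sigma<3.723$. Brummet \cite[Corollary 5.9]{Bru} lowered the upper bound to $2\sqrt\pi$ using the drivers $ct$. To our knowledge the lower bound $1/3$ has not been improved. So two questions remain. What decides the best $\sigma$, and how large is it?

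Define
\begin{equation}\label{e:sigma}
\sigma_*=\inf_Z\ \sup_{0<s<t<1}\ \frac{1}{\sqrt{t-s}}\left|Z(t)-Z(s)-\int_s^t\frac{2\,du}{Z(u)}\right|,
\end{equation}
where $Z$ runs over the continuous functions $[0,1]\to\C$ that vanish at $0$ and $1$ and nowhere else. The choice $Z(t)=\sqrt{t(1-t)}$ shows that $\sigma_*$ is finite. Our main result is that $\sigma_*$ is the best constant in Tran's theorem, and that it is slightly larger than $2$.

\begin{thm}\label{t:main}
\leavevmode
\begin{enumerate}[(i)]
\item If $\hn\lambda<\sigma_*$, then there is a $K$-quasiconformal homeomorphism $F$ of $\C$, with
$$K=\frac{\sigma_*+\hn\lambda}{\sigma_*-\hn\lambda},$$
such that the curve $\gamma(\pm t)=F(\pm2i\sqrt t)$ satisfies $L_t=\gamma[-t,t]$ for all $t\ge0$.
\item For every $\sigma>\sigma_*$ there is $\lambda\in C^1[0,1]$ with $\hn\lambda<\sigma$ such that $L_1$ is not contained in any arc.
\item $2<\sigma_*<2.15$.
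\end{enumerate}
In particular, every complex-valued driver with $\hn\lambda\le2$ generates a quasi-arc.
\end{thm}

The holomorphic motion of \cite{Tran} extends to the same optimal range.

\begin{thm}\label{t:motion}
Let $0<\hn\lambda<\infty$ and $R=\sigma_*/\hn\lambda$. There is a continuous map $(\alpha,\tau)\mapsto\gamma^{(\alpha)}(\tau)$ from $\D_R\times\R$ to $\C$ such that
\begin{enumerate}[(i)]
\item $\gamma^{(\alpha)}(\tau)$ is holomorphic in $\alpha$ and injective in $\tau$,
\item $\gamma^{(0)}(\pm t)=\pm2i\sqrt t$ for $t\geq 0$,
\item $L_{t,\alpha\lambda}=\gamma^{(\alpha)}[-t,t]$ for all $\alpha\in\D_R$ and $t\ge0$,
\item $\gamma^{(\alpha)}(\pm t)=\lim_{y\to0^+}g_t^{-1}(\alpha\lambda(t)\pm iy)$, where $g_t$ is driven by $\alpha\lambda$.
\end{enumerate}
\end{thm}

Smirnov \cite{Sm} proved that a $K$-quasiconformal image of a line has Hausdorff dimension at most $1+k^2$, where $k=(K-1)/(K+1)$. Together with Theorem \ref{t:main} this gives

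\begin{corollary}
If $\hn\lambda<\sigma_*$, then $\dim_H L_t\le 1+\hn\lambda^2/\sigma_*^2\le1+\hn\lambda^2/4$.
\end{corollary}

The method also applies to the energy $I(\lambda)=\frac12\int_0^\infty|\lambda'|^2\,dt$ of an absolutely continuous driver. In this case the variational problem can be solved exactly.

\begin{thm}\label{t:energy}
If $I(\lambda)<4$, then the conclusion of Theorem \ref{t:main}(i) holds with
$$K=\frac{2+\sqrt{I(\lambda)}}{2-\sqrt{I(\lambda)}}.$$
There is $\lambda\in C^1[0,1]$ with $I(\lambda)=4$ such that $L_1$ is not contained in any arc.
\end{thm}

\begin{remark}
We do not know a closed form for $\sigma_*$, and we make no claim about drivers of norm exactly $\sigma_*$.
\end{remark}

The proofs are built on one notion. A \emph{trajectory} of $\lambda$ on an interval is a continuous, nowhere vanishing function $Z$ such that $Z+\lambda$ is differentiable and
\begin{equation}\label{e:Z}
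(Z+\lambda)'=\frac2Z.
\end{equation}
An example is $t\mapsto g_t(z)-\lambda(t)$. An \emph{excursion} is a trajectory on a bounded interval $(a,b)\subset[0,\infty)$ that tends to $0$ at both ends. The change $t\mapsto a+(b-a)t$, followed by division of $Z$ and $\lambda$ by $\sqrt{b-a}$, moves the interval to $(0,1)$ and does not increase $\hn\lambda$ or $I(\lambda)$. Since \eqref{e:Z} determines the increments of $\lambda$ from $Z$, the definition \eqref{e:sigma} says that
$$\sigma_*=\inf\{\hn\lambda:\lambda\text{ has an excursion}\}.$$

There are two main points. The first is an exact identity: along an excursion, a weighted average of $|\lambda(t)-\lambda(s)|^2/(t-s)$ equals $4$. It comes from the clock $\int2\,dt/|Z|^2$, in which \eqref{e:Z} becomes linear over $\R$. This clock is standard in SLE theory, and Gwynne and Pfeffer \cite{GP} use it for complex Brownian drivers. The second point is that excursions are the only obstruction. As in \cite{Tran}, we solve the equation backward and move the driver in the family $\alpha\lambda$. However, we use no cone or derivative estimates. Harnack's inequality in $\alpha$ and Hurwitz's theorem in $z$ take their place, and so nothing is lost in the constant.

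Section \ref{s:identity} contains the identity and the resulting lower bound. Section \ref{s:backward} constructs the curve and proves Theorem \ref{t:motion}. In Section \ref{s:hull} we give the examples and prove Theorems \ref{t:main} and \ref{t:energy}.

\section{An identity}\label{s:identity}

In this section $\lambda$ is $C^1$. Then every trajectory satisfies
\begin{equation}\label{e:square}
(Z^2)'=4-2Z\lambda'.
\end{equation}
Consequently, if $Z$ tends to $0$ at a finite endpoint $c$ of its interval, then
\begin{equation}\label{e:ends}
Z(t)^2=(4+o(1))(t-c)\qquad\text{as }t\to c.
\end{equation}

\begin{lemma}\label{l:identity}
Let $Z$ be an excursion of $\lambda$ on $(0,1)$. Define a measure on $\{0<s<t<1\}$ by
$$d\nu(s,t)=\exp\left(-\int_s^t\frac{2\,du}{|Z(u)|^2}\right)\frac{4\,ds\,dt}{|Z(s)|^2|Z(t)|^2}.$$
Then
$$\int(t-s)\,d\nu=1\qquad\text{and}\qquad\int|\lambda(t)-\lambda(s)|^2\,d\nu=4.$$
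\end{lemma}

\begin{proof}
By \eqref{e:ends}, the map $t\mapsto\int_{1/2}^t2|Z|^{-2}$ is an increasing diffeomorphism of $(0,1)$ onto $\R$. Let $\phi$ be its inverse, so that $\phi'=|Z\circ\phi|^2/2$. In the coordinates $s=\phi(v)$, $t=\phi(v+h)$, with $v\in\R$ and $h>0$, we have $d\nu=e^{-h}\,dv\,dh$. By Fubini's theorem,
$$\int_\R\big(\phi(v+h)-\phi(v)\big)\,dv=h\int_\R\phi'=h.$$
The first identity follows because $\int_0^\infty he^{-h}\,dh=1$.

Write $Z\circ\phi=x+iy$. Then $\|x\|_2^2+\|y\|_2^2=2\int\phi'=2$, with norms in $L^2(\R)$. Equation \eqref{e:Z} becomes
$$\frac{d}{dv}\,(Z+\lambda)\circ\phi=x-iy.$$
Hence
$$\lambda(\phi(v+h))-\lambda(\phi(v))=A_h^-x(v)-iA_h^+y(v),$$
where
$$A_h^\pm f(v)=\int_v^{v+h}f(u)\,du\pm\big(f(v+h)-f(v)\big).$$
The operator $A_h^\pm$ preserves real functions. It is the Fourier multiplier with symbol $(e^{i\omega h}-1)(\frac1{i\omega}\pm1)$. For each $\omega\ne0$,
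$$\int_0^\infty e^{-h}\,|e^{i\omega h}-1|^2\,\Big|\frac1{i\omega}\pm1\Big|^2\,dh=\frac{2\omega^2}{1+\omega^2}\cdot\frac{1+\omega^2}{\omega^2}=2.$$
By Plancherel's theorem, $\int_0^\infty e^{-h}\|A_h^\pm f\|_2^2\,dh=2\|f\|_2^2$ for all $f\in L^2(\R)$. Therefore
\[\int|\lambda(t)-\lambda(s)|^2\,d\nu=2\|x\|_2^2+2\|y\|_2^2=4.\qedhere\]
\end{proof}

The lemma gives $\hn\lambda\ge2$ at once. Equality would force increments of $\lambda$ over non-overlapping intervals to be orthogonal, which is impossible in the plane. The next lemma makes this uniform.

\begin{lemma}\label{l:gap}
Let $\sigma_1=\inf\{\hn\lambda:\lambda\text{ is }C^1\text{ and has an excursion}\}$. Then $\sigma_1>2$.
\end{lemma}

\begin{proof}
The functions $\mu:[0,1]\to\C$ with $\mu(0)=0$ and $\hn\mu\le1$ form a compact set in the uniform norm. On this set the continuous functional
$$\iint_{0<s<t<1}\big(t-s-|\mu(t)-\mu(s)|^2\big)\,ds\,dt$$
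attains a minimum $c_0\ge0$. If $c_0=0$, a minimizer satisfies $|\mu(t)-\mu(s)|^2=t-s$ for all $s<t$. Its increments over the three thirds of $[0,1]$ are then nonzero and pairwise orthogonal vectors of $\R^2$. This cannot happen, so $c_0>0$.

Let $\lambda$ be $C^1$ with an excursion $Z$ on $(0,1)$. Put $\sigma=\hn\lambda\geq 2$. We may assume $\sigma\le3$. The function
$$\Delta(s,t)=t-s-\sigma^{-2}|\lambda(t)-\lambda(s)|^2,\qquad s<t,$$
is nonnegative, and $\int\Delta\,d\nu=1-4/\sigma^2$ by Lemma \ref{l:identity}. For an interval $J$, let $J_<=\{(s,t)\in J^2:s<t\}$. By scaling,
\begin{equation}\label{e:deficit}
\iint_{J_<}\Delta\,ds\,dt\ge c_0|J|^3.
\end{equation}

Take $t_0\in(0,1)$, and let $r=|Z(t_0)|$ and $J=[t_0,t_0+r^2/100]$. If $t\in J\cap[0,1]$ and $|Z-Z(t_0)|\le r/2$ on $[t_0,t]$, then \eqref{e:Z} gives
$$|Z(t)-Z(t_0)|\le\frac4r\cdot\frac{r^2}{100}+\frac{3r}{10}<\frac r2.$$
By continuity, and since $Z(1)=0$, we get $J\subset(0,1)$ and $r/2\le|Z|\le3r/2$ on $J$. So the density of $\nu$ on $J_<$ is at least $4e^{-0.08}(3r/2)^{-4}\ge1/(2r^4)$. Now \eqref{e:deficit} yields
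$$\int_{J_<}\Delta\,d\nu\ge c_1|J|,\qquad c_1=c_0/20000.$$

The sequence $t_{n+1}=t_n+|Z(t_n)|^2/100$ increases to a zero of $Z$, hence to $1$. Summing over the intervals $[t_n,t_{n+1}]$, we find $1-4/\sigma^2\ge c_1(1-t_0)$. Letting $t_0\to0$ gives $\sigma^2\ge4/(1-c_1)$, and $c_1$ does not depend on $\lambda$.
\end{proof}

\section{Backward Loewner equation started at the singularity}\label{s:backward}

The construction of the curve has three steps.
\begin{enumerate}[(i)]
\item For a $C^1$ driver, exactly two trajectories reach $0$ at a given time.
\item For a $C^1$ driver, these trajectories produce a simple curve if there is no excursion, and the hull ceases to be an arc if there is one.
\item If this construction works for a whole disk of parameters $\alpha$, then it survives locally uniform limits of the driver.
\end{enumerate}
They are carried out in Sections \ref{s:two}--\ref{s:limit}, and Theorem \ref{t:motion} is deduced in Section \ref{s:motion}. We use the following elementary facts, valid for all continuous drivers.
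\begin{enumerate}[(a)]
\item A trajectory is determined by its value at one time. At a finite endpoint of its interval, it either extends as a trajectory or tends to $0$. Indeed, from a value of modulus at least $\varepsilon$ it can be continued for a time depending only on $\varepsilon$ and the local modulus of continuity of $\lambda$.
\item A trajectory on a compact interval persists under small changes of the initial data and uniformly small changes of the driver, and it varies continuously. For the drivers $\alpha\lambda$, it is holomorphic in $\alpha$ and in the initial value.
\item Suppose $|\lambda|\le\ell$ on $[0,t]$, and let $s\le t$. Then $|g_s(z)|\le\max(|z|,\ell)+2\sqrt t$ for $z\notin L_s$. If $|z|>\ell+2\sqrt t$, then $z\notin L_t$ and
$$|g_s(z)-\lambda(s)|^2\ge(|z|-\ell)^2-4t.$$
Both claims hold because $|\partial_s(|g_s(z)|-\ell)^2|\le4$ whenever $|g_s(z)|>\ell$.
\end{enumerate}

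\subsection{Existence of the two backward solutions}\label{s:two}

Let $\lambda$ be $C^1$, and extend it to a $C^1$ function on $\R$. We work with the squared equation \eqref{e:square}, as was done for real drivers in \cite{STW}.

\begin{lemma}\label{l:two}
For $(t,\alpha)$ in a bounded subset of $[0,\infty)\times\C$, the following holds for all small $\delta>0$. The driver $\alpha\lambda$ has exactly two trajectories $Z^\pm_{t,\alpha}$ on $[t-\delta,t)$ that tend to $0$ at $t$. They satisfy $Z^\pm_{t,\alpha}(t-u)\sim\pm2i\sqrt u$ as $u\to0^+$. Moreover, $Z^\pm_{t,\alpha}(t-u)$ is jointly continuous in $(t,\alpha,u)$, holomorphic in $\alpha$, and bounded by $3\sqrt u$.
\end{lemma}

\begin{proof}
Write $Z(t-u)=\pm2i\sqrt u\,\zeta(u)$. The integrated form of \eqref{e:square} is
\begin{equation}\label{e:fixed}
\zeta(u)^2=1\mp\frac{i\alpha}{u}\int_0^u\sqrt r\,\zeta(r)\lambda'(t-r)\,dr,
\end{equation}
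where the last term is read as $0$ at $u=0$. Let $B$ bound $|\alpha\lambda'(t-r)|$ for the given parameters and $0\le r\le1$. Take $\delta\le1$ with $B\sqrt\delta\le1/2$. On the ball $\{\zeta\in C[0,\delta]:\|\zeta-1\|_\infty\le1/2\}$, the last term of \eqref{e:fixed} has modulus at most $1/2$ and is $1/3$-Lipschitz in $\zeta$. The principal square root is $1$-Lipschitz on $\{|w-1|\le1/2\}$. So the square root of the right-hand side defines a contraction of the ball into itself.

Its fixed point gives $Z^\pm_{t,\alpha}$. The iterates starting from $\zeta=1$ converge uniformly in the parameters, which gives continuity and holomorphy. Conversely, suppose that a trajectory tends to $0$ at $t$. By \eqref{e:ends}, it has $\zeta(0^+)=1$ for one choice of sign. It therefore equals the fixed point on a shorter interval, and then everywhere by (a).
\end{proof}

Continue $Z^\pm_{t,\alpha}$ backward as far as possible. If $t>0$ and it extends as a trajectory to $[0,t)$, define
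\begin{equation}\label{e:gamma}
\gamma^{(\alpha)}(\pm t)=Z^\pm_{t,\alpha}(0)+\alpha\lambda(0).
\end{equation}
Otherwise $Z^\pm_{t,\alpha}$ is an excursion by (a), and we leave $\gamma^{(\alpha)}(\pm t)$ undefined. Put $\gamma^{(\alpha)}(0)=\alpha\lambda(0)$.

By Lemma \ref{l:two} and (b), the set of $(\alpha,\tau)$ for which $\gamma^{(\alpha)}(\tau)$ is defined is open and contains $\C\times\{0\}$. On this set $\gamma^{(\alpha)}(\tau)$ is continuous, and it is holomorphic in $\alpha$. Also $\gamma^{(0)}(\pm t)=\pm2i\sqrt t$.

\subsection{When $\lambda$ is a $C^1$ function}\label{s:C1}

Here we take $\alpha=1$ and drop it from the notation. The absence of excursions is closely related to the condition that the future left hull meet the right hull $\C\setminus g_t(\C\setminus L_t)$ only at $\lambda(t)$. Thus part (i) below is a variant of the simplicity arguments in \cite[Section 3]{LU} and \cite[Section 3]{Bru}.

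\begin{lemma}\label{l:C1}
Let $\lambda$ be $C^1$.
\begin{enumerate}[(i)]
\item If $\lambda$ has no excursion, then $\gamma$ is defined and injective on $\R$, and $L_t=\gamma[-t,t]$ for all $t\geq 0$.
\item If $\lambda$ has an excursion on $(a,b)$, then $L_b$ is not contained in any arc.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(-b_0,b_0)$, with $0<b_0\le\infty$, be the largest symmetric open interval on which $\gamma$ is defined. By (a) and Lemma \ref{l:two}, the points of lifetime $t\in(0,b_0)$ are exactly $\gamma(t)$ and $\gamma(-t)$. These two points differ because $Z_t^+\ne Z_t^-$. Hence $\gamma$ is injective on $(-b_0,b_0)$, and $L_t=\gamma[-t,t]$ for $t<b_0$. If there is no excursion, then $b_0=\infty$. This proves (i).

In case (ii), the excursion is $Z_b^+$ or $Z_b^-$, so $b_0\le b$. Since the domain of $\gamma$ is open, one of $\gamma(\pm b_0)$ is undefined. The two signs are treated alike, so suppose that $Z^+_{b_0}$ is an excursion on $(a_0,b_0)$.

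Assume that $L_b$ lies in an arc. In the order of that arc, $\gamma$ is strictly monotone on $(-b_0,b_0)$. So $z=\lim_{t\uparrow b_0}\gamma(t)$ exists and does not belong to $\gamma(-b_0,b_0)$. This means that $T_z\ge b_0$. For $s\in(a_0,b_0)$, Lemma \ref{l:two} and (b) give
$$g_s(z)-\lambda(s)=\lim_{t\uparrow b_0}\big(g_s(\gamma(t))-\lambda(s)\big)=\lim_{t\uparrow b_0}Z_t^+(s)=Z_{b_0}^+(s).$$
Letting $s\downarrow a_0$, we obtain $g_{a_0}(z)=\lambda(a_0)$. This contradicts $T_z>a_0$.
\end{proof}

\subsection{When $\lambda$ is a limit of $C^1$ functions}\label{s:limit}

Let $f$ be holomorphic on $\D_R$ with $0<|f|\le C$. Harnack's inequality for $\log(C/|f|)$ gives
\begin{equation}\label{e:harnack}
\left(\frac{|f(0)|}{C}\right)^{K}\le\frac{|f(\alpha)|}{C}\le\left(\frac{|f(0)|}{C}\right)^{1/K},\qquad K=\frac{R+|\alpha|}{R-|\alpha|}.
\end{equation}
This is the usual source of compactness for holomorphic motions; compare \cite{MSS,BR}. What has to be added is that the limiting curve is the entire hull.

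\begin{prop}\label{p:limit}
Let $0<R<\infty$, and let $\lambda_n$ be $C^1$ drivers converging locally uniformly to $\lambda$. Suppose that $\alpha\lambda_n$ has no excursion for any $n$ and any $\alpha\in\D_R$. Then there is a continuous map $(\alpha,\tau)\mapsto\gamma^{(\alpha)}(\tau)$ on $\D_R\times\R$ with properties (i)--(iii) of Theorem \ref{t:motion}.
\end{prop}

\begin{proof}
Let $\gamma_n^{(\alpha)}$ be the curve \eqref{e:gamma} of $\alpha\lambda_n$. By Section \ref{s:two} and Lemma \ref{l:C1}(i), it has properties (i)--(iii) with $\lambda_n$ in place of $\lambda$.

Fix $T$. By (c), $\gamma_n^{(\alpha)}(\tau)$ is bounded uniformly in $n$, $\alpha\in\D_R$ and $|\tau|\le T$. For distinct $\tau,\tau'\in[-T,T]$, we may therefore apply \eqref{e:harnack} to
$$f(\alpha)=\gamma_n^{(\alpha)}(\tau)-\gamma_n^{(\alpha)}(\tau'),$$
with $C$ independent of $n,\tau,\tau'$. Note that $f(0)$ does not depend on $n$. The upper bound in \eqref{e:harnack}, together with Cauchy's estimates in $\alpha$, gives equicontinuity on compact subsets of $\D_R\times\R$. We pass to a subsequence that converges locally uniformly to a map $\gamma^{(\alpha)}(\tau)$. The lower bound in \eqref{e:harnack} shows that the limit is injective in $\tau$. So (i) and (ii) hold.

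To prove (iii), fix $\alpha$ and $t$. Let $g_s$ and $g_s^n$ be the Loewner maps of $\alpha\lambda$ and $\alpha\lambda_n$. Put $L=L_{t,\alpha\lambda}$ and $\Gamma=\gamma^{(\alpha)}[-t,t]$. If $z\notin L$, then by (b) a neighborhood of $z$ misses $L_{t,\alpha\lambda_n}=\gamma_n^{(\alpha)}[-t,t]$ for large $n$. Thus $z\notin\Gamma$, and we have shown that $\Gamma\subset L$.

Since $\Gamma$ is an arc or a point, $\Omega=\C\setminus\Gamma$ is connected. Each compact subset of $\Omega$ misses $L_{t,\alpha\lambda_n}$ for large $n$. Suppose that $z\in\Omega\cap L$. Then $z\ne\alpha\lambda(0)$, so $0<T_z\le t$. By (a), $g_s(z)-\alpha\lambda(s)\to0$ as $s\uparrow T_z$. By (b), after passing to a subsequence, there are $s_n\in[0,t]$ such that the functions
$$f_n=g^n_{s_n}-\alpha\lambda_n(s_n)$$
satisfy $f_n(z)\to0$.

On each relatively compact open subset of $\Omega$, the functions $f_n$ are eventually holomorphic and zero-free, and they are uniformly bounded by (c). A subsequence converges locally uniformly on $\Omega$. The limit vanishes at $z$, so it vanishes identically by Hurwitz's theorem. But (c) bounds $|f_n(w)|$ away from zero when $|w|$ is large. This contradiction proves that $L\subset\Gamma$.
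\end{proof}

\subsection{Proof of Theorem \ref{t:motion}}\label{s:motion}

For any driver $\lambda$, the averages
\begin{equation}\label{e:average}
\lambda_n(t)=n\int_t^{t+1/n}\lambda(u)\,du
\end{equation}
are $C^1$, converge to $\lambda$ locally uniformly, and satisfy $\hn{\lambda_n}\le\hn\lambda$. So Proposition \ref{p:limit} applies whenever $R\hn\lambda\le\sigma_1$, with $\sigma_1$ as in Lemma \ref{l:gap}. Parts (i)--(iii) of the theorem will follow once we show that
\begin{equation}\label{e:equal}
\sigma_1=\sigma_*.
\end{equation}

Clearly $\sigma_*\le\sigma_1$. For the reverse inequality, we show that a driver with $\hn\lambda<\sigma_1$ has no excursion. Constant drivers have none by \eqref{e:square}. Otherwise choose $\sigma$ with $\hn\lambda<\sigma<\sigma_1$ and set $R=\sigma/\hn\lambda>1$. For $s\ge0$, let $\gamma_s^{(\alpha)}$ be the curves given by Proposition \ref{p:limit} for the driver $\lambda(s+\cdot)-\lambda(s)$.

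We have $\gamma_s^{(\alpha)}(0)=0$. Hence for $u>0$ the function $\alpha\mapsto\gamma_s^{(\alpha)}(\pm u)$ has no zero in $\D_R$. It has modulus $2\sqrt u$ at $\alpha=0$, and it is bounded by $(\sigma+2)\sqrt u$ by (c). From \eqref{e:harnack},
$$|\gamma_s^{(1)}(\pm u)|\ge c\sqrt u,$$
where $c>0$ does not depend on $s$ or $u$. Now suppose that $Z$ is an excursion of $\lambda$ on $(a,b)$. For $s\in(a,b)$, the point $Z(s)$ has lifetime $b-s$ under $\lambda(s+\cdot)-\lambda(s)$. So it is one of the points $\gamma_s^{(1)}(\pm(b-s))$, and $|Z(s)|\ge c\sqrt{b-s}$. This is false for $s$ close to $a$, and \eqref{e:equal} follows.

It remains to prove (iv). Let $\lambda$ and $R$ be as in the theorem, and fix $t>0$; the case $t=0$ is trivial. The stopped driver $\tilde\lambda(s)=\lambda(\min(s,t))$ has norm at most $\hn\lambda$. So it has curves $\tilde\gamma^{(\alpha)}$, $\alpha\in\D_R$, with properties (i)--(iii). For $y>0$, let $Z$ be the trajectory of the point $\tilde\gamma^{(\alpha)}(t+y^2/4)$ under $\alpha\tilde\lambda$. It reaches $0$ at time $t+y^2/4$ and satisfies $(Z^2)'=4$ after time $t$. Therefore $Z(t)^2=-y^2$. Since $Z(t)$ is continuous in $\alpha$ and equals $iy$ at $\alpha=0$, it always equals $iy$. In other words,
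$$g_t^{-1}(\alpha\lambda(t)+iy)=\tilde\gamma^{(\alpha)}(t+y^2/4).$$
As $y\to0^+$, this tends to $\tilde\gamma^{(\alpha)}(t)$. That point has lifetime $t$ under $\alpha\lambda$, so it is $\gamma^{(\alpha)}(t)$ or $\gamma^{(\alpha)}(-t)$. By continuity in $\alpha$, it is $\gamma^{(\alpha)}(t)$. The argument for the other sign is the same. \qed

\section{Hulls near the threshold}\label{s:hull}

\subsection{An excursion with norm less than $2.15$}\label{s:example}

We prescribe the trajectory and read off the driver from \eqref{e:Z}. The decimals in all equalities below are exact. For $q\in[-1,1]$, let
$$V(q)=1-0.3q^2+0.55\,iq,\qquad\rho(q)=1.35(1-q^2),\qquad t(q)=\frac12\int_{-1}^q\rho|V|^2.$$
The function $t(q)$ is strictly increasing, with
$$t'(q)=0.675\,(1-1.2975q^2+0.3875q^4-0.09q^6).$$
Define $Z$ and $\lambda$ on $[0,t(1)]$ by
\begin{align*}
Z(t(q))&=e^{i\pi/4}\rho(q)V(q),\\
\lambda(t(q))&=e^{i\pi/4}\big(1.48q^2-0.405q^4-i(1.7425q-0.8425q^3)\big).
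\end{align*}
Their sum is $e^{i\pi/4}\big(1.35-0.275q^2-i(q-0.1q^3)\big)$. Its derivative in $q$ is $e^{-i\pi/4}\overline{V(q)}=2t'(q)/Z(t(q))$. Since $Z$ vanishes exactly at the two endpoints, it is an excursion of $\lambda$.

\begin{lemma}\label{l:example}
This driver satisfies $\hn\lambda^2\le208/45<2.15^2$.
\end{lemma}

\begin{proof}
Write two values of $q$ as $m\pm d$ and put $M=m^2$. Then $0<d\le1$ and $0\le M\le(1-d)^2$. We have
$$|\lambda(t(m+d))-\lambda(t(m-d))|^2=4d^2N,\qquad t(m+d)-t(m-d)=1.35\,dP,$$
where
\begin{align*}
N&=\big(1.7425-0.8425(3M+d^2)\big)^2+M\big(2.96-1.62(M+d^2)\big)^2,\\
P&=1-1.2975\Big(M+\frac{d^2}3\Big)+0.3875\Big(M^2+2Md^2+\frac{d^4}5\Big)\\
&\qquad-0.09\Big(M^3+5M^2d^2+3Md^4+\frac{d^6}7\Big).
\end{align*}
Since $4\cdot1.56/1.35=208/45$, it is enough to prove that
$$H(M):=1.56P-dN-1.5\big((1-d)^2-M\big)^2\ge0.$$

For fixed $d$, $H$ is a cubic in $M$. The coefficient of $M^3$ is $-0.1404-2.6244d<0$. The coefficient of $M^2$ is
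$$k(d)=-0.8955+3.20214375d-0.702d^2-5.2488d^3.$$
The function $k$ is concave on $[0,1]$, with $k(0.4)<-0.06$, $0<k'(0.4)<0.13$ and $k'(0.5)<0$. Hence $k<-0.06+0.013<0$ on $[0,1]$. So $H$ is concave for $M\ge0$, and we only need to check $M=0$ and $M=(1-d)^2$.

At the first endpoint,
\begin{align*}
H(0)={}&0.06+2.96369375d-9.6747d^2+8.9361125d^3\\
&-1.3791d^4-0.70980625d^5-\tfrac{0.1404}{7}d^6.
\end{align*}
We divide by $(d-0.74)^2$ and round all coefficients of the quotient and remainder downward. This gives
$$H(0)\ge(d-0.74)^2\big(0.1+5.69d-2.47d^2-0.74d^3-0.03d^4\big)+0.002-0.001d.$$
The right-hand side is positive on $[0,1]$ because $5.69>2.47+0.74+0.03$.

At $M=(1-d)^2$,
\begin{align*}
N&=(0.785-5.055d+3.37d^2)^2+(1.34+1.9d-6.48d^2+3.24d^3)^2,\\
P&=1.585d-0.43d^2+0.5d^3-3.08d^4+2.88d^5-\tfrac{5.76}{7}d^6.
\end{align*}
Expanding, then dividing by $(d-0.55)^2$ and rounding downward as before, we obtain
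\begin{align*}
\frac{H((1-d)^2)}{d}={}&0.060775+2.17355d-16.307525d^2+45.2067d^3\\
&-61.1665d^4+\tfrac{284.9472}{7}d^5-10.4976d^6\\
\ge{}&(d-0.55)^2\big(0.19+d\,Q(d)\big)+0.0006+0.008d,
\end{align*}
where
\begin{align*}
Q(d)&=7.87-25.92d+29.15d^2-10.5d^3\\
&=(d-0.7)^2(14.45-10.5d)+0.7895-0.545d.
\end{align*}
The last form shows that $Q>0$ on $[0,1]$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

(i) If $\lambda$ is constant, take $F$ to be a translation. Otherwise let $R=\sigma_*/\hn\lambda>1$. By Theorem \ref{t:motion}, the formula
$$F_\alpha(\pm2i\sqrt t)=\gamma^{(\alpha)}(\pm t),\qquad t\ge0,$$
defines a holomorphic motion of $i\R$ over $\D_R$. By Theorem \ref{t:slod}, $F_1$ extends to a quasiconformal homeomorphism $F$ of $\C$ with $K=(R+1)/(R-1)$. Theorem \ref{t:motion}(iii) identifies the hulls.

(ii) By \eqref{e:equal}, there is a $C^1$ driver of norm less than $\sigma$ that has an excursion. Rescale so that the excursion is on $(0,1)$, and apply Lemma \ref{l:C1}(ii).

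(iii) The lower bound follows from Lemma \ref{l:gap} and \eqref{e:equal}. The upper bound follows from Lemma \ref{l:example}. \qed

\subsection{Proof of Theorem \ref{t:energy}}

We first show that a $C^1$ driver with an excursion has energy at least $4$. The computation is modeled on Wang's determination of the least energy of a real driver whose curve passes through a given point \cite{Wang}.

Write the excursion as $Z=|Z|e^{i\theta}$ on $(a,b)$, with $\theta$ continuous. Taking the imaginary part of $\lambda'/Z=2/Z^2-Z'/Z$, we find
$$|\lambda'|^2\ge|Z|^2\left(\frac{2\sin2\theta}{|Z|^2}+\theta'\right)^2\ge8\theta'\sin2\theta=-4(\cos2\theta)'.$$
By \eqref{e:ends}, $\cos2\theta$ tends to $1$ at $a$ and to $-1$ at $b$. Integrating gives $I(\lambda)\ge4$.

Now let $\lambda$ be any driver with $0<I(\lambda)<4$; the constant case is trivial. Put $R=2/\sqrt{I(\lambda)}>1$. By Jensen's inequality, the averages \eqref{e:average} satisfy $I(\lambda_n)\le I(\lambda)$. So for $\alpha\in\D_R$ we have $I(\alpha\lambda_n)<4$, and $\alpha\lambda_n$ has no excursion. Proposition \ref{p:limit} and Theorem \ref{t:slod} now give the first assertion, as in Section \ref{s:main}.

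For sharpness, let
$$Z(t)=e^{2it}\sqrt{\sin4t},\qquad\lambda(t)=-4i\int_0^tZ(u)\,du,\qquad0\le t\le\pi/4.$$
Since $Z(\pi/4)=0$, the constant continuation of $\lambda$ is $C^1$. We have
$$(Z^2)'=4e^{8it}=4+8iZ^2=4-2Z\lambda',$$
so $Z$ is an excursion of $\lambda$. Moreover, $I(\lambda)=8\int_0^{\pi/4}\sin4t\,dt=4$. Rescaling to $[0,1]$ preserves the energy, and then $L_1$ is not contained in any arc by Lemma \ref{l:C1}(ii). \qed

\begin{thebibliography}{99}

\bibitem{BR} L. Bers and H. L. Royden, \emph{Holomorphic families of injections}, Acta Math. 157 (1986), 259--286.

\bibitem{Bru} L. Brummet, \emph{Phase transition for Loewner evolutions with complex linear drivers}, arXiv:2509.05726.

\bibitem{GP} E. Gwynne and J. Pfeffer, \emph{Loewner evolution driven by complex Brownian motion} (with simulations by M. Park), arXiv:2203.07313.

\bibitem{Lind} J. Lind, \emph{A sharp condition for the Loewner equation to generate slits}, Ann. Acad. Sci. Fenn. Math. 30 (2005), 143--158.

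\bibitem{LU} J. Lind and J. Utley, \emph{Phase transition for a family of complex-driven Loewner hulls}, Involve 15 (2022), 447--474.

\bibitem{MSS} R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 193--217.

\bibitem{MR} D. E. Marshall and S. Rohde, \emph{The Loewner differential equation and slit mappings}, J. Amer. Math. Soc. 18 (2005), 763--778.

\bibitem{STW} A. Shekhar, H. Tran and Y. Wang, \emph{Remarks on Loewner chains driven by finite variation functions}, arXiv:1710.07302.

\bibitem{Slod} Z. S{\l}odkowski, \emph{Holomorphic motions and polynomial hulls}, Proc. Amer. Math. Soc. 111 (1991), 347--355.

\bibitem{Sm} S. Smirnov, \emph{Dimension of quasicircles}, Acta Math. 205 (2010), 189--197.

\bibitem{Tran} H. Tran, \emph{Loewner equation driven by complex-valued functions}, arXiv:1707.01023.

\bibitem{Wang} Y. Wang, \emph{The energy of a deterministic Loewner chain: reversibility and interpretation via $\mathrm{SLE}_{0+}$}, J. Eur. Math. Soc. 21 (2019), 1915--1941.

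\end{thebibliography}

\end{document}
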